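\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{mathtools}
\usepackage[colorlinks=true]{hyperref}
\usepackage{paralist}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newtheorem{prb}[thm]{Problem}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\bb}{\mathfrak{b}}
\renewcommand{\gg}{\mathfrak{g}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}

\DeclarePairedDelimiter\set\{\}
\DeclarePairedDelimiter\abs\lvert\rvert
\DeclarePairedDelimiter\ideal\langle\rangle

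\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\ord}{ord}

\title[Determinacy and Mather--Yau in characteristic $p$]{Sharp determinacy and Mather--Yau bounds\\ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We show that an isolated complete intersection singularity with Tjurina number $\tau$ is $(\tau+1)$-determined over every field.
This removes the factor $2$ from the bounds of Boubakri--Greuel--Markwig and Greuel--Pham in positive characteristic.

We also show that, in characteristic $p$, an isolated hypersurface singularity is determined by its $k$th Tjurina algebra once $k\ge1+\tau/p$, where Greuel and Pham required $k$ of size $2\tau$.
A finer bound in terms of the Jacobian ideal is attained for every $p$ and every $k\ge2$.
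In particular, no fixed $k$ works for all singularities in any positive characteristic.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $K$ be a field of characteristic $p\ge0$, and let $R=K[[\bx]]$ be the ring of formal power series in $\bx=x_1,\dots,x_n$, with maximal ideal $\mm$.
We write $\Der$ for the free $R$-module on the partial derivatives $\partial_1,\dots,\partial_n$, and $\Mat$ for the ring of $r\times r$ matrices over $R$.
The \emph{Tjurina module} and the \emph{Tjurina number} of a column $f=(f_1,\dots,f_r)^{\mathsf T}\in\mm^2R^r$ are
\[
M_f:=R^r/N_f,\quad N_f:=\Der\cdot f+\Mat\cdot f,\quad\tau=\tau(f):=\dim_KM_f.
\]
If $f_1,\dots,f_r$ is a regular sequence and $\tau<\infty$, then $R/\ideal{f_1,\dots,f_r}$ is an \emph{isolated complete intersection singularity}.
For $r=1$, it is an \emph{isolated hypersurface singularity}, and $N_f=\ideal f+J_f$ where $J_f:=\ideal{\partial_1f,\dots,\partial_nf}$ is the \emph{Jacobian ideal}.
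In this case, the \emph{$k$th Tjurina algebra} of $f$ is
\[
T_k(f):=R/I_k(f),\quad I_k(f):=\ideal f+\mm^kJ_f,\quad k\in\NN.
\]

\begin{dfn}
We call $f,g\in R^r$ \emph{contact equivalent}, and write $f\sim g$, if $g=U\varphi(f)$ for some $U\in\GL_r(R)$ and $\varphi\in\Aut_KR$.
We say that $f$ is \emph{$d$-determined} if $f\sim f+h$ for all $h\in\mm^{d+1}R^r$.
For $r=1$, we say that $T_k$ \emph{determines} $f$ if every $g\in R$ with $T_k(g)\cong T_k(f)$ as $K$-algebras satisfies $g\sim f$.
\end{dfn}

\begin{rmk}\label{invariance}
The product and chain rules give
\[
N_{U\varphi(f)}=U\varphi(N_f),\quad\text{and}\quad I_k(U\varphi(f))=\varphi(I_k(f))\ \text{ if }r=1.
\]
So $\tau$, the Hilbert function of $M_f$, and the isomorphism class of $T_k(f)$ are contact invariants.
The same holds for being $d$-determined.
\end{rmk}

Over $\CC$, two classical theorems describe how much data is needed to recover a singularity.
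By the finite determinacy theorem of Tougeron and Mather, $f$ is $(\tau+1)$-determined (see \cite{Tou68,Mat68}).
By the theorem of Mather and Yau, $T_0$ determines every isolated hypersurface singularity (see \cite{MY82}, and \cite{GH85} for generalizations).
The usual proofs integrate vector fields, which is not possible if $p>0$.
In its place, one has the following results (see \cite{GK90}, \cite[Thm.~3]{BGM12} and \cite{GP19} for the first, and \cite[Thm.~2.2, Cor.~2.3]{GP17} for the second).

\begin{thm}[Boubakri--Greuel--Markwig, Greuel--Pham]\label{known}
Suppose that $f\in\mm^2R^r$ has order $s$ and Tjurina number $\tau<\infty$.
\begin{enumerate}[(a)]
\item\label{known-a} Then $f$ is $(2\tau-s+2)$-determined.
\item\label{known-b} If $r=1$ and $K$ is algebraically closed, then $T_k$ determines $f$ whenever
\[
\mm^{s+\lfloor k/2\rfloor}\subseteq\mm\ideal f+\mm^2J_f.
\]
This inclusion holds if $k\ge2\tau-2s+4$.
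\end{enumerate}
\end{thm}

Kerner has recovered the classical determinacy bound in large characteristic (see \cite[Cor.~5.5]{Ker21}, building on \cite{BGK22}).
For hypersurfaces, his condition reads $p\ge\tau+3-s$, and Greuel's recent survey lists \eqref{known-a} as the bound available for smaller $p$ (see \cite[\S1]{Gre26}).
Kerner has also extended \eqref{known-b} to maps and to non-isolated singularities, by means of second order Taylor estimates (see \cite{Ker22}).

Some loss in positive characteristic is unavoidable, as is shown by the standard example in the subject (see \cite[\S1]{Gre26} and \cite[\S2]{GP17}).

\begin{exa}\label{standard}
For $p=2$, the curve $f=y^2+x^3y$ is reducible and $g=f+x^5$ is irreducible.
Yet $T_k(f)=T_k(g)$ for $k=0,1$, and $\mm^5\subseteq\mm\ideal f+\mm^2J_f$.
In characteristic zero, such an inclusion implies $4$-determinacy.
\end{exa}

So the infinitesimal criterion behind the bound $\tau+1$ is false for $p>0$.
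The bound itself is not violated here, since $\tau(f)=5$.
The results above thus leave open the following

\begin{prb}\label{problem}
Let $p>0$.
\begin{enumerate}[(a)]
\item\label{problem-a} What is the best bound for contact determinacy in terms of $\tau$?
\item\label{problem-b} How large must $k$ be for $T_k$ to determine an isolated hypersurface singularity? Is there a $k$ that works for all of them?
\end{enumerate}
\end{prb}

The answer to the first part is the same as over $\CC$.

\begin{thm}\label{main-det}
Over any field, every $f\in\mm^2R^r$ with Tjurina number $\tau<\infty$ is $(\tau+1)$-determined.
\end{thm}

This is sharp in every characteristic, since $x^{\tau+1}$ has Tjurina number $\tau$ if $p\nmid\tau+1$.
The answer to the second part depends on $p$.

\begin{thm}\label{main-MY}
Let $p>0$ and $k\ge2$, and let $f\in\mm^2$ have order $s$ and Tjurina number $\tau<\infty$.
Then $T_k$ determines $f$ under each of the following hypotheses.
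\begin{enumerate}[(a)]
\item\label{MY-a} The field $K$ is algebraically closed and
\begin{equation}\label{criterion}
\mm^{s+(p-1)(k-1)+1}\subseteq\mm\ideal f+\mm^2J_f.
\end{equation}
\item\label{MY-b} The field $K$ is arbitrary and $s+p(k-1)\ge\tau+2$.
\end{enumerate}
\end{thm}

The bound for $k$ given by \eqref{criterion} is attained, whatever its value.

\begin{thm}\label{main-sharp}
Let $p>0$ and $k\ge1$.
Then there is an isolated plane curve singularity $f$ that satisfies \eqref{criterion} for the index $k+1$, but is determined by none of $T_0,\dots,T_k$.
\end{thm}

The proof of Theorem~\ref{main-det} in \S\ref{sec-det} is guided by the Hilbert function of $M_f$.
If its nonzero values in positive degree are all at least $2$, then $\tau$ is about twice the Loewy length of $M_f$ or more, and Newton's method from \S\ref{sec-newton} suffices.
Otherwise, the high degree part of $M_f$ is supported on a smooth curve.
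We show in \S\ref{sec-tail} that the vector fields needed to remove a high order perturbation are then almost tangent to this curve, which makes their nonlinear effect small (see Proposition~\ref{tail}).
For Theorem~\ref{main-MY}, we integrate vector fields up to order $p-1$ in \S\ref{sec-exp}.
The resulting terms stay inside an ideal attached to $I_k(f)$, and only an error of order $p$ is left to be absorbed by finite determinacy (see Proposition~\ref{approx}).
Theorem~\ref{main-sharp} is proved in \S\ref{sec-sharp}.

\smallskip

We note two consequences.
The first one replaces the simple bound $k\ge2\tau$ of Greuel and Pham.

\begin{cor}
Over a field of characteristic $p>0$, an isolated hypersurface singularity with Tjurina number $\tau\ge1$ is determined by $T_k$ for all $k\ge1+\tau/p$.
In particular, it is determined by $T_2$ if $p\ge\tau$.\qed
\end{cor}

The second one restates Theorem~\ref{main-det} in terms of local algebras.

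\begin{cor}
Let $f,g\in\mm^2R^r$ with $\tau=\tau(f)<\infty$, and let $I$ and $I'$ be the ideals generated by their entries.
If $R/(I+\mm^{\tau+2})\cong R/(I'+\mm^{\tau+2})$ as $K$-algebras, then $R/I\cong R/I'$.
\end{cor}

\begin{proof}
The isomorphism lifts to an automorphism of $R$, so we may assume that $I+\mm^{\tau+2}=I'+\mm^{\tau+2}$.
Over a local ring, two generating $r$-tuples of a module differ by an invertible matrix.
Thus, $Ug\equiv f$ modulo $\mm^{\tau+2}R^r$ for some $U\in\GL_r(R)$, and Theorem~\ref{main-det} applies.
\end{proof}

\section{Newton's method for contact equivalence}\label{sec-newton}

In this section, we put the iteration underlying Tougeron's implicit function theorem into a form that allows for a different precision in each coordinate direction (compare \cite{Tou68,GK90,BGM12}).

The \emph{Hasse derivatives} $\partial_k^{[a]}$ are defined by
\[
\partial_k^{[a]}(\bx^\beta):=\binom{\beta_k}{a}x_k^{-a}\bx^\beta.
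\]
They commute with each other, and they are the coefficients in Taylor's formula over any field.

\begin{lem}\label{newton}
Let $f\in R^r$, and consider vector fields $c_1\partial_{k_1},\dots,c_m\partial_{k_m}$ with $c_a\in\mm^2$ and matrices $B_1,\dots,B_l\in\mm\Mat$.
Let $P\subseteq R^r$ be the submodule generated by all $c_a\partial_{k_a}f$ and all $B_bf$.
For $\alpha\in\NN^m$, set
\[
f_\alpha:=c_1^{\alpha_1}\cdots c_m^{\alpha_m}\,\partial_{k_1}^{[\alpha_1]}\cdots\partial_{k_m}^{[\alpha_m]}f.
\]
Suppose that $\mm P$ contains the \emph{nonlinear terms}
\[
f_\alpha\quad(\abs\alpha\ge2),\qquad B_bf_\alpha\quad(\abs\alpha\ge1,\ 1\le b\le l).
\]
Then $f\sim f+h$ for all $h\in P$.
\end{lem}

\begin{proof}
For $t=(u,v)\in R^m\times R^l$, let $\varphi\in\Aut_KR$ send $x_k$ to $x_k+\sum_{k_a=k}u_ac_a$, and set $U:=1+\sum_bv_bB_b$.
By Taylor's formula,
\[
U\varphi(f)=\Bigl(1+\sum_bv_bB_b\Bigr)\sum_\alpha u^\alpha f_\alpha=f+\Lambda(t)+E(t).
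\]
Here $\Lambda\colon R^{m+l}\to P$ is $R$-linear and surjective, and $E(t)$ is a convergent sum of nonlinear terms multiplied by monomials in $t$.
Submodules of $R^r$ are $\mm$-adically closed, so $E(t)-E(t')\in\mm^{\nu+1}P$ whenever $t-t'\in\mm^\nu R^{m+l}$.

Start with $t_0:=0$.
If $h-\Lambda(t_\nu)-E(t_\nu)\in\mm^\nu P$, then write this element as $\Lambda(\delta)$ with $\delta\in\mm^\nu R^{m+l}$, and set $t_{\nu+1}:=t_\nu+\delta$.
Then
\[
h-\Lambda(t_{\nu+1})-E(t_{\nu+1})=E(t_\nu)-E(t_{\nu+1})\in\mm^{\nu+1}P.
\]
The $t_\nu$ converge to a solution of $\Lambda(t)+E(t)=h$.
\end{proof}

To apply the lemma, we name a module of vector fields and a module of matrices, and use finite sets of generators of the required form.
The simplest choice gives the known bound.

\begin{cor}\label{double}
If $\mm^\lambda M_f=0$ for some $\lambda\ge1$, then $f$ is $2\lambda$-determined.
\end{cor}

\begin{proof}
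Use $\mm^{\lambda+1}\Der$ and $\mm^{\lambda+1}\Mat$.
Then $P=\mm^{\lambda+1}N_f\supseteq\mm^{2\lambda+1}R^r$, and all nonlinear terms lie in $\mm^{2\lambda+2}R^r\subseteq\mm P$.
\end{proof}

\section{Tjurina modules with a uniserial tail}\label{sec-tail}

In this section, we improve Corollary~\ref{double} when the Hilbert function of the Tjurina module ends with a string of $1$'s.

Fix $f\in\mm^2R^r$ with $\tau<\infty$, and abbreviate $N:=N_f$ and $M:=M_f$.
The \emph{Hilbert function} and the \emph{Loewy length} of $M$ are
\[
H(\nu):=\dim_K\mm^\nu M/\mm^{\nu+1}M,\quad\lambda:=\min\set{\nu\mid\mm^\nu M=0}.
\]
Since $N\subseteq\mm R^r$, we have $H(0)=r$ and $\lambda\ge1$.
We begin with an example that shows what to expect.

\begin{exa}
Let $p\ne2$ and $f=xy^2+x^\lambda$ with $\lambda\ge4$.
Then
\[
N=\ideal{xy,\ y^2+\lambda x^{\lambda-1},\ x^\lambda},\quad H=(1,2,1,\dots,1),\quad\tau=\lambda+1.
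\]
Corollary~\ref{double} gives the bound $2\lambda=2\tau-2$.
However, the submodule $xM\cong R/\ideal{y,x^{\lambda-1}}$ is supported on the $x$-axis, and
\[
x^{\lambda+3}=x^3f-\tfrac12x^3y\,\partial_yf
\]
involves a vector field tangent to this axis.
Its nonlinear effect on $f$ is a multiple of $y^2$, and therefore lies much deeper in $N$ than its order suggests.
\end{exa}

The curve in this example exists in general.

\begin{lem}\label{curve}
Suppose that $j\ge1$, $H(j)=1$ and $\lambda\ge j+2$.
Then there are coordinates $x,y_1,\dots,y_{n-1}$ and an element $e\in M\setminus\mm M$ such that
\[
\mm^jM=Rx^je,\quad\pp\cdot x^{j-1}e=0,\quad\text{where }\pp:=\ideal{y_1,\dots,y_{n-1}}.
\]
\end{lem}

\begin{proof}
Let $G=\bigoplus_\nu G_\nu$ be the associated graded module of $M$.
The line $G_j$ is spanned by $v=xw$ for one of the coordinates $x$ and some $w\in G_{j-1}$.
Subtracting multiples of $x$ from the other coordinates $y_k$, we achieve that $y_kw=0$, and hence, that $y_kG_j=0$.
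Therefore $G_\nu=Kx^{\nu-j}v$ for all $\nu\ge j$, and $G_{j+1}=x^{j+1}G_0$.

As $G_{j+1}\ne0$, there is an $e\in M$ such that $x^{j+1}e$ spans $G_{j+1}$.
Then $x^\nu e$ spans $G_\nu$ for all $\nu\ge j$, which means that $\mm^jM=K[x]x^je$.
In particular, $y_kx^{j-1}e=\phi_k(x)x^{j-1}e$ for some $\phi_k\in xK[x]$.
It remains to replace $y_k$ by $y_k-\phi_k(x)$.
\end{proof}

The next result is the main step towards Theorem~\ref{main-det}.

\begin{prp}\label{tail}
Suppose that $j\ge1$, $H(j)=1$ and $\lambda\ge j+2$.
Set $i:=j-1$ if $r=1$, and $i:=j$ if $r\ge2$.
Then $f$ is $(\lambda+i+1)$-determined.
\end{prp}

\begin{proof}
Choose $x$, $y_k$, $\pp$ and $e$ as in Lemma~\ref{curve}.
If $r=1$, then $e$ generates $M$.
So in both cases $x^iM=Rx^ie$, and this module has annihilator
\[
\qq:=\pp+\ideal{x^{\lambda-i}}.
\]
Replacing $f$ by $Uf$ for a suitable $U\in\GL_r(R)$, we may assume that the first unit vector $e_1\in R^r$ maps to $e$, and that $x^ie_k\in N$ for $k\ge2$.
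Then
\begin{equation}\label{W}
N\subseteq W:=\set{v\in R^r\mid x^iv\in N}=\qq e_1\oplus Re_2\oplus\dots\oplus Re_r.
\end{equation}
Set $\bb:=\mm\cdot\ann M\subseteq\mm^2$.
By \eqref{W} and Lemma~\ref{curve},
\begin{equation}\label{ann}
x^i\qq+\pp\mm^j+\mm^\lambda\subseteq\ann M.
\end{equation}
Let $\Mat_0\subseteq\Mat$ consist of the matrices whose first row has the form $(*,0,\dots,0)$.
We apply Lemma~\ref{newton} to two kinds of generators.
Those of the \emph{first kind} generate $\bb\Der$ and $\bb\Mat$.
Those of the \emph{second kind} are the vector field $x^{i+2}\partial_x$ and generators of $x^{i+1}\Mat_0$.
Thus,
\[
P=\bb N+Rx^{i+2}\partial_xf+x^{i+1}\Mat_0\cdot f.
\]

\emph{Step 1: All nonlinear terms lie in $\mm P$.}
By \eqref{W}, all entries of $f$ and all partial derivatives of $f_1$ lie in $\qq$.
Expanding $f_1$ in the $y_k$ then shows that $f_1-f_1(x,0)\in\pp\qq$.
Hence,
\[
f\in V:=Rf_1(x,0)e_1+\qq W=Rf_1e_1+\qq W\subseteq\qq R^r.
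\]
The operators $x^a\partial_x^{[a]}$ multiply each monomial by a scalar.
So they preserve $V$, $W$ and $\qq R^r$, which are generated by monomial vectors.
The matrices in $\Mat_0$ preserve $V$ and $W$ as well.

A nonlinear term involves at least two generators, counted with multiplicity.
If at least two of them are of the first kind, then the term lies in
\[
\bb^2R^r\subseteq\mm\bb N\subseteq\mm P.
\]

Suppose that exactly one is of the first kind.
The generators of the second kind contribute a factor $x^{i+1}$.
If the generator of the first kind is a vector field $c\partial$, then the term is a multiple of
\[
cx^{i+1}\cdot B\,x^a\partial_x^{[a]}(\partial f),\quad B\in\Mat_0,\quad\partial f\in N\subseteq W.
\]
If it is a matrix, then the term lies in $\bb x^{i+1}\Mat\cdot x^a\partial_x^{[a]}f\subseteq\bb x^{i+1}\qq R^r$.
In both cases, it lies in $\bb x^{i+1}W\subseteq x\bb N\subseteq\mm P$.

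If none is of the first kind, then the term lies in
\[
x^{2i+2}V=x^{2i+2}Rf_1e_1+x\cdot(x^{i+1}\qq)\cdot(x^iW).
\]
The first summand is contained in $\mm x^{i+1}\Mat_0\cdot f$.
The second one is contained in $\mm\bb N$ by \eqref{W} and \eqref{ann}.

\emph{Step 2: We have $x^{\lambda+i+2}e_1\in P$.}
Since $x^\lambda e_1\in N$, there is an operator $\theta=\eta+C$ on $R^r$, with $\eta\in x\Der$ and $C\in x\Mat$, such that
\[
\theta f=x^{\lambda+1}e_1.
\]
The commutators of $\theta$ with elements of $\Der+\Mat$ lie again in $\Der+\Mat$.
For $\theta'\in\Der+\Mat$, it follows that
\[
\theta(\theta'f)=\theta'(x^{\lambda+1}e_1)+[\theta,\theta']f\in\mm^\lambda R^r+N=N.
\]
So $\theta$ preserves $N$.
As $\eta(x^i)\in\ideal{x^i}$, we obtain
\[
x^i\theta(v)=\theta(x^iv)-\eta(x^i)v\in N\quad\text{for all }v\in W.
\]
So $\theta$ preserves $W$.
Applying this to $e_k$ for $k\ge2$, and to $y_ke_1$, gives
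\[
C_{1k}\in\qq\quad(k\ge2),\qquad\eta(y_k)\in\qq\quad(1\le k\le n-1).
\]
Since $x^{i+1}\qq\subseteq\bb$ by \eqref{ann}, we conclude that
\[
x^{i+1}\eta\in\bb\Der+Rx^{i+2}\partial_x,\quad x^{i+1}C\in\bb\Mat+x^{i+1}\Mat_0.
\]
Therefore $x^{\lambda+i+2}e_1=x^{i+1}\theta f\in P$.

\emph{Step 3: We have $\mm^{\lambda+i+2}R^r\subseteq P$.}
Decompose
\[
\mm^{\lambda+i+2}=\ideal{x^{\lambda+i+2}}+x^{\lambda+i+1}\pp+\pp^2\mm^{\lambda+i}.
\]
Note that $\lambda+i\ge2j+1$.
By \eqref{ann}, the submodule $\bb N$ contains each of
\begin{align*}
x^{\lambda+i+2}e_k&=x^{\lambda+2}\cdot x^ie_k\quad(k\ge2),\\
x^{\lambda+i+1}\pp R^r&=x^{i+1}\pp\cdot x^\lambda R^r,\\
\pp^2\mm^{\lambda+i}R^r&\subseteq\mm\cdot\pp\mm^j\cdot\pp\mm^jR^r.
\end{align*}
Together with Step~2, this proves the inclusion.
The proposition now follows from Lemma~\ref{newton}.
\end{proof}

\section{Determinacy by the Tjurina number}\label{sec-det}

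In this section, we prove Theorem~\ref{main-det}, using the notation of \S\ref{sec-tail}.
Corollary~\ref{double} and Proposition~\ref{tail} cover all Hilbert functions except for one series, which is the subject of Lemma~\ref{border} below.

\begin{proof}[Proof of Theorem~\ref{main-det}]
Let $j\ge1$ be minimal with $H(j)\le1$.
Then $j\le\lambda$.
As $H(\nu)\ge2$ for $0<\nu<j$ and $H(\nu)=0$ only for $\nu\ge\lambda$,
\begin{equation}\label{count}
\tau\ge r+2(j-1)+(\lambda-j)=\lambda+j+r-2.
\end{equation}
If $\lambda\ge j+2$, then $H(j)=1$ and Proposition~\ref{tail} applies.
By \eqref{count}, the number $i$ defined there satisfies $\lambda+i\le\tau$, and the claim follows.

Suppose that $\lambda\le j+1$.
If $\tau\ge2\lambda-1$, then the claim is due to Corollary~\ref{double}.
Otherwise, \eqref{count} is an equality, $r=1$, $\lambda=j+1$ and $\tau=2\lambda-2$.
This is the situation of Lemma~\ref{border}.
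\end{proof}

\begin{lem}\label{border}
Suppose that $r=1$, $\lambda\ge2$, $H(\lambda-1)=1$, and $H(\nu)=2$ for $0<\nu<\lambda-1$.
Then $f$ is $(2\lambda-1)$-determined.
\end{lem}

\begin{proof}
Let $Q$ be the quadratic part of $f$, which may be zero.
Split $K^n$ into the radical of the polar form of $Q$ and a complement, with linear coordinates $\mathbf u$ and $\bz$, respectively.
Then $Q=Q_1(\bz)+Q_2(\mathbf u)$, where $Q_2=0$ unless $p=2$.
The partial derivatives of $f$ with respect to the $u_k$ lie in $\mm^2$.
Those with respect to the $z_k$ are part of a coordinate system, and we denote by $Z$ the ideal that they generate.
In particular, there are $H(1)\in\set{1,2}$ variables $u_k$.

Suppose first that $Q_2=0$.
Apply Lemma~\ref{newton} to all $\mm^{\lambda+1}\partial_{z_k}$, all $\mm^\lambda\partial_{u_k}$, and $\mm^\lambda\Mat$.
Any $h\in\mm^{2\lambda}\subseteq\mm^\lambda N$ can be written as
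\[
h=h_1+h_2,\quad h_1\in Z,\quad h_2\in\mm^\lambda\ideal{f,\partial_{u_k}f\mid k}\subseteq\mm^{\lambda+2}.
\]
Then $h_1\in Z\cap\mm^{\lambda+2}=\mm^{\lambda+1}Z$, and hence, $\mm^{2\lambda}\subseteq P$.
All first derivatives of $f$ lie in $\mm$, and so do the second order Hasse derivatives with respect to $\mathbf u$, because $Q_2=0$.
Thus, all nonlinear terms lie in $\mm^{2\lambda+1}\subseteq\mm P$.

Now suppose that $Q_2\ne0$, so that $p=2$.
We claim that
\begin{equation}\label{gain}
\mm^\lambda\subseteq\ideal f+\mm J_f.
\end{equation}
Granting this, we apply Lemma~\ref{newton} to $\mm^{\lambda+1}\Der$ and $\mm^\lambda\Mat$.
Again $\mm^{2\lambda}\subseteq P$, and all nonlinear terms lie in $\mm^{2\lambda+1}$.

By Nakayama's Lemma, \eqref{gain} can be checked modulo $\mm^{\lambda+1}$.
It is therefore invariant under field extension, and it is invariant under contact equivalence by Remark~\ref{invariance}.
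So we may assume that $K$ is algebraically closed.
The splitting lemma in characteristic $2$ (see \cite{GK90} and \cite[\S2]{Gre26}) then brings $f$ into the form
\[
z_1z_2+\dots+z_{2l-1}z_{2l}+g(\mathbf u),
\]
where the quadratic part of $g$ is the square $y^2$ of one of the variables $u_k$.
A unit factor of $g$ can be removed by dividing $f$ by it and rescaling $z_1,z_3,\dots,z_{2l-1}$.
If $H(1)=1$, then we may thus take $g=y^2$, and $\mm^2\subseteq\ideal f+\mm J_f$.

If $H(1)=2$, then Weierstrass preparation allows us to take
\[
g=y^2+a(x)y+b(x),\quad\ord a\ge2,\quad\ord b\ge3,\quad J_f=\ideal{\bz,\ a,\ a'y+b'}.
\]
Set $d:=\min(\ord a,\ord b')$, which is finite as $\tau<\infty$.
Either $a$ or $a'y+b'$ is a unit times $x^d$, according to whether $\ord a=d$ or $\ord a>d$.
So $x^d\in J_f$, and Nakayama's Lemma gives $\mm^{d+1}\subseteq\ideal f+\mm J_f$.
On the other hand, $N\subseteq\ideal{\bz,g}+\mm^d$, and hence, $H(\nu)\ge2$ for $0<\nu<d$.
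Since $H(\lambda-1)=1$, this forces $\lambda\ge d+1$, and \eqref{gain} follows.
\end{proof}

\section{Mather--Yau via truncated exponentials}\label{sec-exp}

In this section, we prove Theorem~\ref{main-MY}.
From now on, $p>0$, $r=1$, and $f\in\mm^2$ has order $s<\infty$.

For $a\ge1$, consider the $R$-module of first order operators
\[
\gg_a:=\set{\theta=\xi+b\mid\xi\in\mm^{a+1}\Der,\ b\in\mm^a}.
\]
Let $G_a$ be the group of operators $g\mapsto u\varphi(g)$ with $u\in1+\mm^a$ and $\varphi\in\Aut_KR$ such that $\varphi(x_k)-x_k\in\mm^{a+1}$ for all $k$.
For $\theta\in\gg_a$ and $\gamma\in G_a$, both $\theta$ and $\gamma-1$ map $\mm^\nu$ into $\mm^{\nu+a}$.
Note that
\[
\gg_1f=\mm\ideal f+\mm^2J_f,\quad\gg_af=\mm^{a-1}\gg_1f.
\]

The exponential series of $\theta$ makes sense up to order $p-1$.
Its use for determinacy questions in positive characteristic is due to Kerner (see \cite{Ker21}, and also \cite{BGK22}).
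We need the following version.

\begin{lem}\label{exp}
For each $\theta\in\gg_a$, there is a $\gamma_\theta=\sum_{l\ge0}D_l^\theta\in G_a$ such that
\[
D_l^\theta(\mm^\nu)\subseteq\mm^{\nu+la}\ \text{ for all }l,\nu\ge0,\quad D_l^\theta=\frac{\theta^l}{l!}\ \text{ for all }l<p.
\]
For fixed $g\in R$, each coefficient of $D_l^\theta(g)$ is a homogeneous polynomial of degree $l$ in the coefficients of $\theta$.
\end{lem}

\begin{proof}
Write $\theta=\xi+b$, and define polynomials in a new variable $t$ by
\[
\varphi_k(t):=\sum_{l<p}\frac{t^l}{l!}\xi^l(x_k),\quad u(t):=\sum_{l<p}\frac{t^l}{l!}\theta^l(1).
\]
Define the operators $D_l^\theta$ by the expansion
\[
u(t)\cdot g(\varphi_1(t),\dots,\varphi_n(t))=\sum_{l\ge0}t^lD_l^\theta(g).
\]
The coefficient of $t^l$ lies in $\mm^{la+1}$ for $\varphi_k(t)$ and in $\mm^{la}$ for $u(t)$, and it is homogeneous of degree $l$ in $\theta$.
This gives the claims on order and homogeneity, and setting $t=1$ gives $\gamma_\theta\in G_a$.

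Since $\theta(gh)=\xi(g)h+g\theta(h)$, the Leibniz rule shows that the truncated exponentials satisfy
\[
\exp(t\theta)(gh)=\exp(t\xi)(g)\cdot\exp(t\theta)(h)\quad\text{in }R[t]/\ideal{t^p}.
\]
For $b=0$, this says that $\exp(t\xi)$ is a $K$-algebra homomorphism.
Being continuous, it is the substitution $x_k\mapsto\varphi_k(t)$.
Taking $h=1$ now yields the formula for $D_l^\theta$ with $l<p$.
\end{proof}

The first application is a determinacy criterion.
Its proof is a variant of Kerner's argument, followed by one more step that rests on the closedness of unipotent orbits (compare \cite{BdPW87}).

\begin{prp}\label{det-p}
Suppose that $K$ is algebraically closed, and that $\mm^{s+(p-1)a+1}\subseteq\gg_1f$ for some $a\ge1$.
Then $f$ is $(s+pa-1)$-determined.
\end{prp}

\begin{proof}
For $c\ge a$, set $\nu:=s+(p-1)a+c$.
By hypothesis, each $h\in\mm^\nu$ has the form $h=\theta f$ with $\theta\in\gg_c$.
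Then $\theta^lf=\theta^{l-1}h\in\mm^{\nu+1}$ for $l\ge2$.
As $s+pc=\nu+(p-1)(c-a)$, Lemma~\ref{exp} gives
\begin{equation}\label{step}
\gamma_\theta f\equiv f+h+D_p^\theta(f)\mod\mm^{\nu+1},\quad D_p^\theta(f)\in\mm^{\nu+(p-1)(c-a)}.
\end{equation}
We claim that, for each $h\in\mm^\nu$, there is a $\gamma\in G_c$ with $\gamma f\equiv f+h$ modulo $\mm^{\nu+1}$.
For $c>a$, this is \eqref{step}.

For $c=a$, let $S_\nu$ be the space of forms of degree $\nu$, and let $\theta$ depend $K$-linearly on $h\in S_\nu$.
Then \eqref{step} defines a polynomial map
\[
\Phi\colon S_\nu\to S_\nu,\quad\gamma_\theta f\equiv f+\Phi(h)\mod\mm^{\nu+1},
\]
which is the identity plus a homogeneous map of degree $p\ge2$.
So $\Phi$ is dominant, and its image contains a nonempty Zariski open set $\Omega$.
For any $v\in S_\nu$, the sets $\Omega$ and $v-\Omega$ meet, and hence, $v=\Phi(h)+\Phi(h')$ for some $h,h'\in S_\nu$.
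The product of the corresponding elements of $G_a$ sends $f$ to $f+v$ modulo $\mm^{\nu+1}$.
This proves the claim.

Thus, each element of $f+\mm^\nu$ is moved into $f+\mm^{\nu+1}$ by some element of $G_c$.
Doing this for $c=a,a+1,\dots$ in turn gives a convergent product, which moves a given element of $f+\mm^{s+pa}$ to $f$.
\end{proof}

The second application uses the full strength of the equality $I_k(f)=I_k(g)$, and not only the resulting estimate for the order of $g-f$.
It holds over any field, and for non-isolated singularities as well.

\begin{prp}\label{approx}
Let $k\ge2$, and let $g\in R$ satisfy $I_k(g)=I_k(f)$.
Then $g$ is contact equivalent to an element of $f+\mm^{s+p(k-1)}$.
\end{prp}

\begin{proof}
Set $a:=k-1$ and $I:=I_k(f)$.
We have $g\in uf+\mm^kJ_f\subseteq uf+\mm^{s+a}$ for some $u\in R$.
If $u\in\mm$, then $f\in I_k(g)\subseteq\mm^{s+1}$, which is absurd.
Dividing $g$ by $u$, we may assume that $g\in f+\mm^{s+a}$.
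Both $f$ and $g$ lie in the ideal
\[
L:=\set{h\in I\mid\eta(h)\in I\text{ for all }\eta\in\mm^k\Der}.
\]

Let $g$ now be any element of $L\cap(f+\mm^\nu)$, where $\nu\ge s+a$.
We construct a $\gamma\in G_a$ and a $g'\in L\cap(f+\mm^{\nu+1})$ such that
\begin{equation}\label{improve}
\gamma g\equiv g'\mod\mm^{s+pa}.
\end{equation}
Since $G_a$ preserves $\mm^{s+pa}$, finitely many such steps prove the proposition.

Write $g-f=\xi f+bf$ with $\xi\in\mm^k\Der$ and $b\in R$.
Then $bf\in\mm^{s+a}$, so $b\in\mm^a$ and $\theta:=\xi+b\in\gg_a$.
Moreover, $\xi f=g-f-bf\in L$.
For any $\eta\in\mm^k\Der$, we have $[\xi,\eta]\in\mm^k\Der$, and hence,
\[
\xi(\eta f)=\eta(\xi f)+[\xi,\eta]f\in I.
\]
As also $\xi f\in I$, this shows that $\xi(I)\subseteq I$.
For $h\in L$, it follows that
\[
\xi h\in I,\quad\eta(\xi h)=\xi(\eta h)-[\xi,\eta]h\in I.
\]
So $\xi$ preserves $L$, and then so does $\theta$.
Therefore
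\[
g':=\sum_{l<p}\frac{(-\theta)^l}{l!}g\in L,
\]
and \eqref{improve} holds for $\gamma:=\gamma_{-\theta}$ by Lemma~\ref{exp}.
Finally, $\theta f=g-f\in\mm^\nu$ implies that $\theta g\equiv g-f$ and $\theta^lg\equiv0$ modulo $\mm^{\nu+1}$ for $l\ge2$.
Thus, $g'\equiv f$ modulo $\mm^{\nu+1}$.
\end{proof}

We now combine this with the two determinacy results.

\begin{proof}[Proof of Theorem~\ref{main-MY}]
Suppose that $T_k(f)\cong T_k(g)$.
As $I_k(f)\subseteq\mm^2$, both algebras have embedding dimension $n$, and the isomorphism lifts to an automorphism of $R$.
By Remark~\ref{invariance}, we may assume that $I_k(f)=I_k(g)$.
By Proposition~\ref{approx}, it then suffices to know that $f$ is $(s+p(k-1)-1)$-determined.
Under hypothesis \eqref{MY-a}, this is Proposition~\ref{det-p} with $a=k-1$.
Under hypothesis \eqref{MY-b}, it follows from Theorem~\ref{main-det}.
\end{proof}

\section{Sharpness of the bounds}\label{sec-sharp}

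In this section, we extend Example~\ref{standard} to a series in every positive characteristic, and indicate the limits of our results.

\begin{proof}[Proof of Theorem~\ref{main-sharp}]
Set $d:=(p-1)k+1\ge p$, and consider in $K[[x,y]]$ the polynomials
\[
f:=y^p+x^dy,\quad g:=f+x^{pk+1}.
\]
Then $\ord f=p$, $\partial_yf=\partial_yg=x^d$, and
\[
g=f+x^k\partial_yf,\quad\partial_xg=\partial_xf+x^{k-1}\partial_yf.
\]
So $J_f=J_g$ and $T_l(f)=T_l(g)$ for all $l\le k$.

Give $x$ and $y$ the weights $p$ and $pk+1$.
The monomial $x^dy$ then has weight $p(pk+1)+1$, and the initial form of $g$ is the irreducible polynomial $y^p+x^{pk+1}$.
Hence, $g$ is irreducible, while $f$ is divisible by $y$.
In particular, $f\not\sim g$.

The ideal $\mm\ideal f+\mm^2J_f$ contains $\mm^2x^d$, and therefore also $\mm y^p$.
Every monomial of degree at least $d+p-1$ is divisible by $x^d$ or by $y^p$.
It follows that
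\begin{equation}\label{loewy}
\mm^{\max(d+2,\,d+p-1)}\subseteq\mm\ideal f+\mm^2J_f.
\end{equation}
So $\tau(f)<\infty$, and \eqref{criterion} holds for the index $k+1$, where the exponent equals $d+p$.
\end{proof}

\begin{rmk}
For the index $k$, the exponent in \eqref{criterion} equals $d+1$ in this example.
By \eqref{loewy}, Theorem~\ref{main-MY}.\eqref{MY-a} becomes false for every $k\ge2$ if this exponent is increased by $\max(1,p-2)$.
So the coefficient $p-1$ of $k$ is best possible for all $p$, and the exponent itself is best possible for $p\le3$.
For $p\ge5$, we leave open whether it can be increased by a constant smaller than $p-2$.
We do not claim that the simpler bound in Theorem~\ref{main-MY}.\eqref{MY-b} is optimal.
\end{rmk}

\begin{rmk}
Theorem~\ref{main-det} has no analogue for right equivalence and the Milnor number $\mu=\dim_KR/J_f$.
For $p=2$, the polynomial $f=x^2+x^7$ has $\mu=6$.
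An automorphism sending $f$ to $f+x^9$ would have the form $x\mapsto x+\delta$ with $2\le\nu:=\ord\delta<\infty$, and
\[
\delta^2+\bigl((x+\delta)^7-x^7\bigr)=x^9.
\]
The two summands have orders $2\nu$ and $\nu+6$.
So the left-hand side has even order if $\nu<6$, and order at least $12$ otherwise.
Thus, $f$ is not right $(\mu+1)$-determined.
\end{rmk}

\end{document}
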